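\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf\S #1}\par\nopagebreak\medskip}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}\ }

\begin{document}

\centerline{\Large\bf On Elliptic Genera, Foliations and Fourier Series}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} We give a short proof of the vanishing theorem of
Liu, Ma and Zhang for the elliptic genus of a foliation with a circle action.
The poles of the fixed point formula are removed by Fourier approximation, so
that neither modular transformations nor fixed sets of finite subgroups are
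needed.}

\sect{1. Introduction}

The aim of this paper is to give a simpler proof of the main theorem of Liu,
Ma and Zhang [LMZ, Theorem 3.1]. Let $F$ be an integrable spin subbundle of the
tangent bundle of a closed connected oriented manifold $M$, which need not be
spin. Suppose that a circle acts nontrivially along the leaves, and that the
equivariant first Pontryagin class of $F$ comes from $BS^1$. The theorem says
that the sub-Dirac operator, twisted by the Witten element of $F$ and by any
tensor bundle of $TM/F$, has zero equivariant index. In particular the Witten
genus of $M$ vanishes. The case $F=TM$ is due to Liu [Liu2]; for $S^3$-actions
see also Dessai [D].

Results of this kind go back to the rigidity conjectures of Witten [W], proved
by Taubes [T] and Bott--Taubes [BT]. The fixed point formula expresses the
index as a meromorphic function $H(t)$, built from a theta-function $\theta$
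with lattice $\bZ+\bZ\tau$. The difficulty is to show that its apparent poles
at the torsion points cancel, and two methods are in use. Bott and Taubes
transfer the problem to the fixed sets of the finite subgroups of the circle,
which requires a delicate comparison of orientations. This method was developed
further by Rosu [R], Ando--Basterra [AB] and Vergne [V]. Liu [Liu1, Liu2] lets
$\tau$ vary. He shows that $H$ is a meromorphic Jacobi form, deduces from its
$q$-expansion that it has no real poles, and carries every other pole to the
real axis by a modular transformation. His is the simplest earlier argument
known to us (compare [Wa]). It is the one followed in [LMZ], and in recent work
such as [Ta].

We keep $\tau$ fixed and use only the fixed set of the whole circle. More
precisely, we observe that the absence of real poles is not a property of
theta-functions. It holds for the fixed point sum built from {\em any} odd
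antiperiodic function whose real poles are simple and lie at the integers,
because such a function is a limit of functions which come from vector bundles
(Lemma 4.1). On the line through a primitive period, $1/\theta$ is a Gaussian
times a function of this kind (Lemma 4.2). These lines contain all the torsion
points. So $H$ is entire, and Liouville's theorem finishes the proof.

The modular transformation law of $\theta$, the action of $SL(2,\bZ)$ on polar
divisors, the two-variable expansion argument with the Weierstrass preparation
theorem, and the theory of Jacobi forms all drop out. The index theorem and its
fixed point version are the only deep results used. The idea of reducing every
pole to a real one is Liu's, as is that of deducing vanishing from the sign of
the quasi-periodicity factor. The use of Lemma 4.1 in place of modularity
appears to be new.

Section 2 recalls the sub-Dirac operator and the fixed point formula. The
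theorem is stated in Section 3 and proved in Section 4. In Section 5 we apply
the same argument to split tangent bundles, which includes Witten's rigidity
theorem. Section 6 contains two remarks.

\sect{2. Lefschetz numbers of the sub-Dirac operator}

Let $M$ be a closed oriented Riemannian manifold of even dimension, and let
$F\subset TM$ be an oriented subbundle of rank $2p$ with a given spin
structure. Let $2r$ be the rank of $F^\bot\simeq TM/F$. We suppose that $S^1$
acts on $M$ and preserves these data. Real bundles are complexified when they
serve as coefficients.

Grade $\Lambda(F^{\bot,*})$ by the signature involution. Then
$S(F)\widehat\otimes\Lambda(F^{\bot,*})$ is a graded Clifford module for $TM$.
For an equivariant bundle $W$, the {\em sub-Dirac operator} $D_{F,W}$ of [LZ]
and [LMZ] is a Dirac operator on this module twisted by $W$. Locally it is the
spin Dirac operator twisted by $S(F^\bot)\otimes W$, where $S(F^\bot)$ is
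regarded as ungraded.

Let $\Lef(W,t)$ be the equivariant index of its even part $D_{F,W,+}$,
evaluated at $g=e^{2\pi it}$. We extend this notation to complex linear
combinations of bundles, and coefficientwise to power series. Being a character
of $S^1$ or of its double cover, $\Lef(W,t)$ is a finite sum
$\sum_k a_ke^{\pi ikt}$. In particular it is an entire function of $t$.

Let $N$ run over the components of the fixed set. Write
$F|_N=F_0\oplus\bigoplus_{m>0}E_m$, where $g$ acts trivially on the real bundle
$F_0$ and by $e^{2\pi imt}$ on the complex bundle $E_m$. List the weights as
$m_1,\dots,m_p\ge0$. Let the $2\pi ix_j$ with $m_j=m>0$ be the Chern roots of
$E_m$, and let the $\pm2\pi ix_j$ with $m_j=0$ be those of $F_0\otimes\bC$. Put
$$\xi_j=x_j+m_jt .$$
For an odd meromorphic function $h$ on $\bC$ with at most a simple pole at $0$,
set
\begin{equation}
h[F]=\prod_{m_j=0}2\pi ix_j\,h(x_j)\prod_{m_j>0}h(x_j+m_jt).\tag{2.1}
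\end{equation}
This is defined by Taylor expansion in the $x_j$, and only finitely many terms
survive in $H^*(N;\bC)$. It is meromorphic in $t$, and can have a pole only
where $m_jt$ is a pole of $h$ for some $m_j>0$. We define $h[TM]$ and
$h[F^\bot]$ in the same way, and orient $N$ by means of the orientation of $M$
and the complex structure of the normal bundle.

Let $h_0(x)=1/(2i\sin\pi x)$. The Atiyah--Segal--Singer fixed point formula
[AS] says that, for irrational $t$, the Lefschetz number of the spin Dirac
operator twisted by $W$ is
\begin{equation}
\sum_N\big\langle h_0[TM]\,\ch_g(W),[N]\big\rangle .\tag{2.2}
\end{equation}
(We suppress an overall sign which depends on conventions.) The formula holds
for every equivariant Clifford module, with $\ch_g(W)$ the Chern character form
of the locally defined twisting bundle [BGV, Theorem 6.16].

Until the end of Section 4, we assume that $F$ is integrable and that the
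action maps each leaf to itself. The next fact is due to Heitsch and Lazarov
[HL].

\stat{Lemma 2.1} {\em The circle acts trivially on $F^\bot|_N$.}

\pf{Proof} The orbits lie in leaves, so the generating vector field is
$\sum a_ie_i$ for a local frame $e_i$ of $F$. At a fixed point the $a_i$
vanish, and the linearized field $\sum da_i\otimes e_i$ takes values in $F$. It
therefore induces zero on $TM/F$. Q.E.D.

\medskip
Hence $TN=F_0\oplus F^\bot|_N$ and $h_0[TM]=h_0[F]\,\widehat A(F^\bot)$. If
$\pm z_k$ are the Chern roots of $F^\bot\otimes\bC$, put
$$L(F^\bot)=\widehat A(F^\bot)\ch S(F^\bot)
=\prod_{k=1}^r\frac{z_k}{\tanh(z_k/2)}.$$
Formula (2.2) and the ordinary index theorem [AS] now read
\begin{align}
\Lef(W,t)&=\sum_N\big\langle h_0[F]\,L(F^\bot)\ch_g(W),[N]\big\rangle
\qquad(t\in\bR\setminus\bQ),\tag{2.3}\\
\Lef(W,0)&=\big\langle\widehat A(F)\,L(F^\bot)\ch(W),[M]\big\rangle .\tag{2.4}
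\end{align}

Let $\mathcal P\subset H^*(M;\bQ)$ be the graded algebra generated by the
Pontryagin classes of $F^\bot$. Every $\alpha\in\mathcal P$ can be written
\begin{equation}
\alpha=L(F^\bot)\ch(V_\alpha),\tag{2.5}
\end{equation}
with $V_\alpha$ a rational polynomial in the exterior powers of $F^\bot$.
Indeed, the Adams operations are such polynomials, and
$\ch\psi^k(F^\bot)=\sum_sk^s\ch_s(F^\bot)$. By the Vandermonde determinant,
each $\ch_s(F^\bot)$ is the Chern character of such a polynomial. These classes
generate $\mathcal P$, and $L(F^\bot)$ is a unit of $\mathcal P$. Note that
$\ch_g(V_\alpha)=\ch(V_\alpha)$ on $N$, by Lemma 2.1.

\sect{3. The vanishing theorem for foliations}

Write ${\rm Sym}_\lambda(E)=\sum\lambda^k{\rm Sym}^k(E)$ and
$\Lambda_\lambda(E)=\sum\lambda^k\Lambda^k(E)$. The Witten element [W] of $E$
is
$$\Psi_q(E)=\bigotimes_{k\ge1}{\rm Sym}_{q^k}(E-\dim E).$$
Let $u$ generate $H^2(BS^1;\bZ)$. We denote its pull-back to
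$H^2_{S^1}(M;\bQ)$ by the same letter.

\stat{Theorem 3.1} (Liu--Ma--Zhang) {\em Suppose that $M$ is connected, that
the action is nontrivial, and that $p_1(F)_{S^1}=nu^2$ for some $n\in\bQ$. Then
for every integral polynomial $\varphi(F^\bot)$ in the exterior and symmetric
powers of $F^\bot$, the equivariant index of
$D_{F,\Psi_q(F)\otimes\varphi(F^\bot),+}$ is zero. Moreover
\begin{equation}
\big\langle\widehat A(F)\ch\Psi_q(F)\,\alpha,[M]\big\rangle=0\tag{3.1}
\end{equation}
for every polynomial $\alpha$ in the Pontryagin classes of $TM/F$, and the
Witten genus $\langle\widehat A(TM)\ch\Psi_q(TM),[M]\rangle$ is zero.}

\stat{Corollary 3.2} {\em Suppose that $M$ is connected, that $p_1(F)=0$, and
that $S^3$ acts effectively, preserving each leaf and the spin structure of
$F$. Then the conclusions of Theorem 3.1 hold, also for the $S^3$-equivariant
index.}

\sect{4. Proof of Theorem 3.1}

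Fix $\alpha\in\mathcal P$ homogeneous of degree $2l$, and put
$$I(h,t)=\sum_N\big\langle h[F]\,\alpha,[N]\big\rangle .$$
Call a meromorphic function $h$ on $\bC$ {\em admissible} if it is odd,
satisfies $h(x+1)=-h(x)$, and has no real poles except possibly simple poles at
the integers.

\stat{Lemma 4.1} {\em If $h$ is admissible, then $I(h,t)$ has period $2$ in $t$
and has no real poles.}

\pf{Proof} The periodicity is clear from (2.1). Write $h=fh_0$. Then $f$ is
even, has period $1$, and is holomorphic near $\bR$. We have
\begin{equation}
I(h,t)=\sum_N\Big\langle h_0[F]\prod_{j=1}^pf(\xi_j)\,\alpha,[N]\Big\rangle .
\tag{4.1}
\end{equation}

Suppose first that $f$ is a polynomial in $\cos2\pi x$. Splitting it into
linear factors, we can write
$$f(x)=\kappa\prod_\nu(1+\lambda_\nu e^{2\pi ix})(1+\lambda_\nu e^{-2\pi ix}),
\qquad\kappa,\lambda_\nu\in\bC .$$
Then $\prod_jf(\xi_j)=\ch_g(W)$ on every $N$, where
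$W=\kappa^p\bigotimes_\nu\Lambda_{\lambda_\nu}(F)$. By (2.3) and (2.5),
$I(h,t)=\Lef(W\otimes V_\alpha,t)$ for irrational $t$. So $I(h,t)$ is entire.

For general $f$, fix $t_0\in\bR$. Each Laurent coefficient of (4.1) at $t_0$ is
a polynomial, not depending on $f$, in finitely many of the numbers
$f^{(k)}(m_jt_0)$. The partial sums of the Fourier series of $f$ are
polynomials in $\cos2\pi x$, and they converge to $f$ on $\bR$ together with
all derivatives. The coefficients of the negative powers of $t-t_0$ vanish for
each partial sum, hence also for $f$. Q.E.D.

\medskip
Now fix $\tau$ with $\im\tau>0$, let $q=e^{2\pi i\tau}$, and set
$$\theta(v)=2i\sin(\pi v)\prod_{k\ge1}
\frac{(1-q^ke^{2\pi iv})(1-q^ke^{-2\pi iv})}{(1-q^k)^2},
\qquad H(t)=I(1/\theta,t).$$
The function $\theta$ is odd and entire. Its zeros are simple and form the
lattice $\Gamma=\bZ+\bZ\tau$. Clearly $\theta(v+1)=-\theta(v)$, and shifting
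$k$ in the product gives $\theta(v+\tau)=-e^{-\pi i(2v+\tau)}\theta(v)$. By
iteration, for $\omega=c\tau+d\in\Gamma$,
\begin{equation}
\theta(v+\omega)=(-1)^{c+d+cd}e^{-\pi ic(2v+\omega)}\theta(v).\tag{4.2}
\end{equation}
We call $\omega$ {\em primitive} if $c$ and $d$ are coprime. The sign in (4.2)
is then $-1$.

On $N$ the hypothesis on $p_1(F)_{S^1}$ reads
$\sum_j(2\pi ix_j+m_ju)^2=nu^2$ in $H^*(N;\bC)[u]$. Putting $u=2\pi it$ gives
\begin{equation}
\sum_j\xi_j^2=nt^2,\qquad\text{and in particular}\qquad n=\sum_jm_j^2.\tag{4.3}
\end{equation}

\stat{Lemma 4.2} {\em For primitive $\omega=c\tau+d$, the function
$h_\omega(x)=e^{-\pi ic\omega x^2}/\theta(\omega x)$ is admissible, and}
\begin{equation}
I(h_\omega,t)=\omega^{r-l}e^{-\pi inc\omega t^2}H(\omega t).\tag{4.4}
\end{equation}

\pf{Proof} The function $h_\omega$ is odd, and $h_\omega(x+1)=-h_\omega(x)$ by
(4.2). Its poles are simple. A real $x$ is a pole exactly when $cx$ and $dx$
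are integers, that is, when $x\in\bZ$.

By (4.3), the Gaussian factors in $h_\omega[F]$ multiply to
$e^{-\pi inc\omega t^2}$. If $F_0$ has rank $2a$, what remains is $\omega^{-a}$
times the class $(1/\theta)[F]$, with $t$ replaced by $\omega t$ and each $x_j$
by $\omega x_j$. Only its component of degree $\dim N-2l=2(a+r-l)$ contributes
to the pairing, and the substitution $x_j\mapsto\omega x_j$ multiplies that
component by $\omega^{a+r-l}$. Q.E.D.

\pf{Proof of Theorem 3.1} We claim that $H=0$. This is trivial if there are no
fixed points. Otherwise each $N$ has positive codimension, since $M$ is
connected and the action is nontrivial. Its normal bundle lies in $F$ by
Lemma 2.1, so $n>0$ by (4.3).

A pole $v$ of $H$ satisfies $m_jv\in\Gamma$ for some $m_j>0$. It therefore lies
on the line $\bR\omega$ for some primitive $\omega$. By Lemmas 4.1 and 4.2, $H$
has no pole on such a line. Thus $H$ is entire.

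Since $I(h_\omega,t)$ has period $2$, formula (4.4) for $\omega=1$ and
$\omega=\tau$ gives
\begin{equation}
H(v+2)=H(v),\qquad H(v+2\tau)=e^{4\pi in(v+\tau)}H(v).\tag{4.5}
\end{equation}
So the continuous function $|H(v)|\exp\big(\pi n(\im v)^2/\im\tau\big)$ is
$2\Gamma$-periodic, hence bounded. As $n>0$, the function $H$ is bounded and
tends to $0$ as $\im v\to\infty$. Liouville's theorem proves the claim. By
linearity it holds for every $\alpha\in\mathcal P$, homogeneous or not.

Take $\alpha=L(F^\bot)\ch\varphi(F^\bot)$ and an irrational real $t$. On $N$ we
have
$$\ch_g\Psi_q(F)=\prod_{j=1}^p\prod_{k\ge1}
\frac{(1-q^k)^2}{(1-q^ke^{2\pi i\xi_j})(1-q^ke^{-2\pi i\xi_j})},$$
so that $h_0[F]\ch_g\Psi_q(F)=(1/\theta)[F]$. As $t$ is real, this class is
holomorphic in $q$ for $|q|<1$. By (2.3),
$\Lef(\Psi_q(F)\otimes\varphi(F^\bot),t)$ is the Taylor series of $H(t)$ at
$q=0$. Since $\tau$ was arbitrary, all its coefficients vanish. By continuity
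they vanish for every real $t$, which is the first assertion.

Putting $t=0$ and using (2.4) and (2.5), we obtain (3.1). Finally, $\widehat A$
and $\Psi_q$ are multiplicative, and the coefficients of
$\widehat A(F^\bot)\ch\Psi_q(F^\bot)$ lie in $\mathcal P$. So (3.1) implies
that the Witten genus is zero. Q.E.D.

\pf{Proof of Corollary 3.2} We argue as in [LMZ]. Since $H^k(BS^3)=0$ for
$0<k<4$, the Serre spectral sequence shows that
$H^4(BS^3)\to H^4_{S^3}(M)\to H^4(M)$ is exact. Thus $p_1(F)_{S^3}$ comes from
$BS^3$, and $p_1(F)_{S^1}=nu^2$ for a maximal torus $S^1$. Every element of
$S^3$ is conjugate into this torus. So the torus acts nontrivially, and
characters of $S^3$ are determined on it. Now apply Theorem 3.1. Q.E.D.

\sect{5. Split tangent bundles}

The argument also gives [LMZ, Theorem 5.1]. In this section $F$ is any
invariant spin subbundle of even rank, possibly zero, and the action on
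$F^\bot|_N$ may be nontrivial. We assume that $M$ is spin and that the action
preserves both spin structures. Let $D$ be the Dirac operator of $M$, and let
$R$ be one of the three elements
$$S(F^\bot)\otimes\Psi_q(F^\bot)\otimes\bigotimes_{k\ge1}
\Lambda_{q^k}(F^\bot-2r),\qquad
\Psi_q(F^\bot)\otimes\bigotimes_{k\ge1}\Lambda_{\pm q^{k-1/2}}(F^\bot-2r).$$

\stat{Theorem 5.1} {\em If $p_1(F)_{S^1}=nu^2$, then the equivariant index of
$D\otimes\Psi_q(F)\otimes R$ is constant on $S^1$. It is zero if $n\ne0$.}

\medskip
For $F=0$ this is Witten's rigidity theorem [T, BT].

\pf{Proof} Put $J(h,\chi,t)=\sum_N\langle h[F]\,\chi[F^\bot],[N]\rangle$. If
$h$ and $\chi$ are admissible, then $J$ has no real poles. This is the proof of
Lemma 4.1, applied to both functions, with (2.2) in place of (2.3) and with
exterior powers of both $F$ and $F^\bot$.

The same holds if $\chi$ satisfies the conditions of admissibility with
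$\chi(x+1)=+\chi(x)$ instead. Indeed, such a $\chi$ vanishes on $\frac12+\bZ$,
so it is $2\cos\pi x$ times an admissible function. The factor $2\cos\pi x$
multiplies $\chi[F^\bot]$ by $\ch_gS(F^\bot)$, and we simply twist by
$S(F^\bot)$ as well. In both cases $J$ has period $2$.

By (2.2), the index in question is, for irrational $t$, the expansion in
$q^{1/2}$ of $G(t)=J(1/\theta,\chi,t)$. Here, with $z=e^{2\pi ix}$, the
function $\chi(x)$ is respectively
$$\frac{2\cos\pi x}{\theta(x)}\prod_{k\ge1}
\frac{(1+q^kz)(1+q^k/z)}{(1+q^k)^2},\qquad
\frac1{\theta(x)}\prod_{k\ge1}
\frac{(1\pm q^{k-1/2}z)(1\pm q^{k-1/2}/z)}{(1\pm q^{k-1/2})^2}.$$
These functions are odd, and their poles are simple and lie in $\Gamma$.
Shifting $k$ shows that translation by an element of $\Gamma$ multiplies them
by $\pm1$. So for primitive $\omega$ the function
$\chi_\omega(x)=\chi(\omega x)$ is of one of the two kinds above. The
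computation in Lemma 4.2 gives
$$J(h_\omega,\chi_\omega,t)=e^{-\pi inc\omega t^2}G(\omega t);$$
the powers of $\omega$ cancel because the weight zero parts of $F$ and $F^\bot$
add up to $TN$. As before, $G$ is entire and satisfies (4.5). If there are no
fixed points, then $G=0$. Otherwise $n\ge0$ by (4.3), so $G$ is bounded and
hence constant, and it is zero if $n>0$. Q.E.D.

\sect{6. Concluding remarks}

The foliation enters the proof of Theorem 3.1 only through Lemma 2.1. The
theorem therefore holds for any invariant spin subbundle $F$ of even rank,
integrable or not, such that the circle acts trivially on $TM/F$ over the fixed
set.

The link with Liu's method is that $1/h_\omega$ is a constant multiple of the
theta-function attached to a modular transform of $\tau$. In his argument this
identity is what makes $I(h_\omega,t)$ the sum of a series of indices. Lemma
4.1 applies to every admissible function, so we never have to identify
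$h_\omega$ or to sum such a series.

\end{document}
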